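\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bM}{\mathbb M}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The optimal Bonnet--Myers constant for sub-Riemannian manifolds with transverse symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

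\maketitle

\begin{abstract}
Baudoin and Garofalo bounded the diameter of a sub-Riemannian manifold with transverse symmetries in terms of the rank $d$ of its distribution, a Ricci lower bound $\rho_1$, and two torsion parameters $\rho_2,\kappa$. For every Lie algebra of symmetries we determine the best multiple of Myers' bound $\pi\sqrt{(d-1)/\rho_1}$ that is valid independently of $d,\rho_2,\kappa$. It is $m+1$ if the algebra is abelian of dimension $m$, and it is infinite otherwise. For arbitrary symmetries we prove the bound $\pi\sqrt{d/\rho_1}+7\sqrt{m\kappa/(\rho_1\rho_2)}$, in which the first term has the optimal constant and the second the optimal order.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bM$ be a connected manifold, $\Ho\subset T\bM$ a bracket generating subbundle of rank $d$, and $g$ an inner product on $\Ho$. Minimizing length among the curves tangent to $\Ho$ gives the Carnot--Carath\'eodory distance $d_\Ho$. In this paper $\diam\bM$ always refers to this distance. When $\Ho=T\bM$, the metric is complete and $\Ric\ge\rho_1>0$, Myers' theorem gives $\diam\bM\le\pi\sqrt{(d-1)/\rho_1}$.

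Baudoin and Garofalo \cite{BG1,BG2} extended Myers' theorem to the case in which a complement of $\Ho$ is spanned by an $m$-dimensional Lie algebra $\fg$ of infinitesimal isometries. They introduced a generalized Ricci tensor $\mathcal R$ and a quadratic form $\mathcal T$ built from the torsion. Both are recalled in Section \ref{S:frame}. Their hypothesis is that, for some $\rho_1,\rho_2,\kappa>0$,
\begin{equation}\label{hyp}
\mathcal R(v,\lambda)\ge\rho_1|v|^2+\rho_2|\lambda|^2,\qquad \mathcal T(v)\le\kappa|v|^2,\qquad v\in\Ho,\ \lambda\in\fg^*.
\end{equation}
This forces $\Ho$ to have step two. For complete $\bM$ they conclude (\cite[Theorem 12.1]{BG1}) that
\begin{equation}\label{BGbound}
\diam\bM\le2\sqrt3\,\pi\sqrt{\Big(1+\frac\kappa{\rho_2}\Big)\Big(1+\frac{3\kappa}{2\rho_2}\Big)\frac d{\rho_1}}.
\end{equation}

Their method was carried over to totally geodesic foliations in \cite{BKW,GT}, and to our knowledge \eqref{BGbound} is still the best published bound under \eqref{hyp}. The diameter estimates for general foliations in \cite{BGKT,Bau,BY} concern a Riemannian distance, which is smaller than $d_\Ho$. There are sharp estimates for $d_\Ho$ on contact and H-type manifolds, in a line of work that begins with Rumin \cite{Ru}; see \cite{ABR,BGKT,BGRV}. Beyond dimension three these assume bounds on curvature invariants other than $\mathcal R$.

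Myers' bound involves only a dimension and a Ricci lower bound. The purpose of this paper is to decide whether $\rho_2$ and $\kappa$ are needed in \eqref{BGbound}, to find the best constant when they are not, and to find the correct dependence on them when they are. Let $C(\fg)\in(0,\infty]$ be the least constant such that
\[
\diam\bM\le C(\fg)\,\pi\sqrt{\frac{d-1}{\rho_1}}
\]
for all complete $\bM$, of any rank $d$, which have symmetry algebra $\fg$ and satisfy \eqref{hyp} for some $\rho_2,\kappa>0$. Only Lie algebras of compact groups can occur (Lemma \ref{L:inv}). For these we prove that
\begin{equation}\label{main}
C(\fg)=\begin{cases}m+1&\text{if $\fg$ is abelian},\\ \infty&\text{otherwise}.\end{cases}
\end{equation}
More precisely, our results are the following.

\begin{enumerate}
\item \textbf{Myers theorem without torsion bounds} (Theorem \ref{T:ab}): If $\fg$ is abelian and $\mathcal R(v,\lambda)\ge\rho_1|v|^2$, then, whatever the step of $\Ho$,
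\[
\diam\bM\le(m+1)\pi\sqrt{\frac{d-1}{\rho_1}}.
\]
\item \textbf{Myers theorem for arbitrary symmetries} (Theorem \ref{T:gen}): Under \eqref{hyp},
\begin{equation}\label{genbound}
\diam\bM\le\pi\sqrt{\frac d{\rho_1}}+7\sqrt{\frac{m\kappa}{\rho_1\rho_2}}.
\end{equation}
The right-hand side is always smaller than that of \eqref{BGbound} by a factor of at least $2\sqrt3$. It comes from an entropy-energy inequality whose dimension is exactly the Hausdorff dimension of $\bM$ (Theorem \ref{T:ee}).
\item \textbf{Sharpness in every corank} (Theorem \ref{T:sharp}): For no $m$ can the factor $m+1$ be lowered, even among compact torus bundles with a Yang--Mills connection satisfying \eqref{hyp}.
\item \textbf{Necessity of the torsion bounds} (Theorem \ref{T:nonab}): For every non-abelian compact $\fg$ there are examples with $d,\rho_1,\kappa$ fixed, $\rho_2\to0$ and $\diam\bM\ge c\sqrt{\kappa/\rho_2}$. Thus, in fixed dimension, the true growth in $\kappa/\rho_2$ is the square root in \eqref{genbound}, whereas \eqref{BGbound} is linear.
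\end{enumerate}

Two questions remain open. The examples in the third result have large rank, and we do not determine the largest possible diameter for each fixed pair $(d,m)$. We also do not know the best value of the constant $7$.

Several ingredients come from earlier work. The second variation in Section \ref{S:ab} is that of magnetic geodesics. The bound on the length of such a curve by its Morse index is due, for closed orbits, to Bahri and Taimanov \cite{BT} and Assenza \cite[Lemma 14]{As}. We avoid abnormal curves by touching the distance from below, as in \cite{RT,Ag}. The passage from an entropy-energy inequality to the diameter is due to Bakry \cite{Bak} and is also used in \cite{BG1}. Logarithmic Sobolev inequalities with a vertical term appear in \cite{BB}. Our examples use warped products with small spheres of large dimension, as in \cite{Lo}, and place small two-spheres at the extremities of a long manifold, as in \cite{An}. They also use the unstable modes of reducible Yang--Mills connections on $\bS^2$; see \cite{AB}.

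\section{The framework}\label{S:frame}

\subsection{Preliminaries}

We work in the setting of \cite{BG2}. Thus $d\ge2$, and $\fg$ is a Lie algebra of vector fields, of dimension $m\ge1$, whose flows preserve $\Ho$ and $g=\la\cdot,\cdot\ra$. At each point $x$, evaluation identifies $\fg$ with a complement $\V(x)$ of $\Ho(x)$. (In \cite{BG1} the vertical fields are not explicitly required to span a Lie algebra. They do so in all the examples given there.)

We fix an inner product $h$ on $\fg$ with orthonormal basis $Z_1,\dots,Z_m$, and we assume throughout that the Riemannian metric $g\oplus h$ is complete. Then the fields of $\fg$ are complete, closed $d_\Ho$-balls are compact, and any two points are joined by a minimizing horizontal curve.

The canonical connection $\nabla$ preserves $\Ho$ and $g$, and the fields of $\fg$ are parallel. Its torsion satisfies $T(X,Y)=-[X,Y]_\V$ and $T(X,Z)=0$ for $X,Y$ horizontal and $Z$ vertical. Let $X_1,\dots,X_d$ be a local orthonormal frame of $\Ho$. For $v\in\Ho$ and $\lambda\in\fg^*$ put
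\begin{align}
\mathcal R(v,\lambda)&=\Ric(v,v)-\sum_i\lambda\big((\nabla_{X_i}T)(X_i,v)\big)+\frac14\sum_{i,j}\lambda\big(T(X_i,X_j)\big)^2,\label{R}\\
\mathcal T(v)&=\sum_i|T(v,X_i)|^2.\notag
\end{align}
These are the forms $\mathcal R(f,f)$ and $\mathcal T(f,f)$ of \cite{BG1}, with $v$ and $\lambda$ the horizontal and vertical parts of $df$.

The sub-Laplacian $L=\sum_i(X_i^2-\nabla_{X_i}X_i)$ commutes with $\fg$ and is symmetric for the Riemannian measure $\mu$. We write
\begin{gather*}
\Gamma(f)=\sum_i(X_if)^2,\qquad\Gamma^Z(f)=\sum_\alpha(Z_\alpha f)^2,\\
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad\Gamma_2^Z(f)=\sum_\alpha\Gamma(Z_\alpha f).
\end{gather*}
We shall use the curvature-dimension inequality of \cite[Proposition 5.1]{BG1} and \cite{BG2}: under \eqref{hyp}, for all $f\in C^\infty(\bM)$ and $\nu>0$,
\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1d(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
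\end{equation}

\begin{example}[Principal bundles]\label{E:bundle}
Let $\bM$ be a principal $G$-bundle over a compact Riemannian manifold $\bB$, with $G$ compact and connected. Let $\Ho$ be the horizontal bundle of a connection with curvature $F$ and covariant derivative $D$. Then $T$ corresponds to $F$, and
\begin{equation}\label{Rbundle}
\mathcal R(v,\lambda)=\Ric_\bB(v,v)-\lambda\big(\dv F(v)\big)+\frac14\sum_{i,j}\lambda\big(F(e_i,e_j)\big)^2,
\end{equation}
where $(e_i)$ is an orthonormal frame of $\bB$ and $\dv F=\sum_i(D_{e_i}F)(e_i,\cdot)$. The connection is Yang--Mills if $\dv F=0$.
\end{example}

\subsection{Reduction to an invariant vertical metric}

Taking $v=0$ in \eqref{hyp}, we find
\begin{equation}\label{pinch}
4\rho_2|\lambda|^2\le\sum_{i,j}\lambda\big(T(X_i,X_j)\big)^2\le d\kappa|\lambda|^2.
\end{equation}
If we sum the first inequality over an orthonormal basis of $\fg^*$, its right-hand side becomes $\sum_i\mathcal T(X_i)$. Hence
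\begin{equation}\label{trace}
4m\rho_2\le d\kappa.
\end{equation}

\begin{lemma}\label{L:inv}
If \eqref{hyp} holds, then it holds with the same constants for an $\operatorname{ad}$-invariant inner product on $\fg$, and $\bM$ is compact.
\end{lemma}

\begin{proof}
The simply connected group $G$ with Lie algebra $\fg$ acts on $\bM$. It preserves $\Ho$, $g$ and $\nabla$, and it acts on $\fg$ by the adjoint representation. So \eqref{hyp} holds for every inner product $h(A\cdot,A\cdot)$ with $A\in\Ad G$. By \eqref{pinch} these inner products are uniformly equivalent, and therefore the closure of $\Ad G$ is a compact group. Average $h$ over this group. The second inequality in \eqref{hyp} is linear in $h$, and $|\lambda|^2=\sup_Z(2\lambda(Z)-h(Z,Z))$ is convex in $h$. Thus \eqref{hyp} holds for the average.

Let now $h$ be invariant. The $Z_\alpha$ preserve $\mu$, and $L^Z=\sum_\alpha Z_\alpha^2$ commutes with $\fg$ and with $L$. The operator $L+\varepsilon L^Z$ is the Laplacian of the complete metric $g\oplus\varepsilon^{-1}h$. Its iterated carr\'e du champ is
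\[
\Gamma_2(f)+2\varepsilon\Gamma_2^Z(f)+\varepsilon^2\sum_{\alpha,\beta}(Z_\beta Z_\alpha f)^2.
\]
For $\varepsilon=\kappa/\rho_1$ this is at least $\frac{\rho_1}2\Gamma(f)+\rho_2\Gamma^Z(f)$, by \eqref{CD}. So that metric has a positive Ricci lower bound, and $\bM$ is compact.
\end{proof}

\section{A Bonnet--Myers theorem for commuting symmetries}\label{S:ab}

In this section we do not assume \eqref{hyp}, and $\Ho$ may have any step.

\begin{theorem}\label{T:ab}
Suppose that $\fg$ is abelian and that $\mathcal R(v,\lambda)\ge\rho_1|v|^2$ for all $v,\lambda$, with $\rho_1>0$. Then $\bM$ is compact and
\[
\diam\bM\le(m+1)\pi\sqrt{\frac{d-1}{\rho_1}}.
\]
\end{theorem}

\subsection{The second variation}

Let $\theta:T\bM\to\fg$ be the projection along $\Ho$. Since $\fg$ is abelian, $\theta$ is invariant under its flows, and $d\theta(X,Y)=T(X_\Ho,Y_\Ho)$ for all tangent vectors $X,Y$. For a Lipschitz curve $c$, not necessarily horizontal, and $\lambda\in\fg^*$, set
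\[
\ell(c)=\int|c'_\Ho|\,dt,\qquad\Theta(c)=\int_c\theta,\qquad S_\lambda(c)=\ell(c)-\lambda(\Theta(c)).
\]

\begin{lemma}\label{L:index}
Under the assumptions of Theorem \ref{T:ab}, let $\gamma$ be a unit speed horizontal curve which is critical for $S_\lambda$ with fixed endpoints. Then $\gamma$ is smooth. Every open parameter interval longer than $\pi\sqrt{(d-1)/\rho_1}$ contains the support of a smooth horizontal field along $\gamma$ on which the Hessian $Q$ of $S_\lambda$ is negative.
\end{lemma}

\begin{proof}
Define the skew-symmetric map $J$ of $\Ho$ by $\la JX,Y\ra=\lambda(T(X,Y))$. Consider a variation $c_s$ with fixed endpoints, and put $Y=(\partial_sc)_\Ho$ and $v=c'_\Ho/|c'_\Ho|$. The torsion is vertical, so $\nabla_sc'_\Ho=\nabla_tY$. Therefore
\begin{equation}\label{first}
\partial_sS_\lambda(c_s)=\int\big(\la\nabla_tY,v\ra-\la JY,c'_\Ho\ra\big)dt=-\int\la Y,\nabla_tv-Jc'_\Ho\ra\,dt.
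\end{equation}
Thus $\gamma$ is a weak, hence smooth, solution of $\nabla_t\gamma'=J\gamma'$.

Suppose the variation field is horizontal at $s=0$. Write $Y'=\nabla_tY$, and let $\perp$ denote the projection onto the orthogonal complement of $\gamma'$ in $\Ho$. At $s=0$ we have $\nabla_sv=Y'^\perp$. Differentiating \eqref{first} gives
\begin{equation}\label{second}
Q(Y)=\int\Big(|Y'^\perp|^2-\la Y',JY\ra-\la R(Y,\gamma')\gamma',Y\ra+\la(\nabla_YJ)\gamma',Y\ra\Big)dt,
\end{equation}
where $R$ is the curvature of $\nabla$.

Since $J$ is skew-symmetric, there is an orthonormal frame $e_1,\dots,e_{d-1}$ of $\gamma'^\perp$ with $e_i'^\perp=\frac12(Je_i)^\perp$. Moreover $\la e_i',\gamma'\ra=-\la e_i,J\gamma'\ra=\la Je_i,\gamma'\ra$. For $Y=\varphi e_i$ it follows that
\[
|Y'^\perp|^2-\la Y',JY\ra=\varphi'^2-\varphi^2\Big(\frac14|(Je_i)^\perp|^2+\la Je_i,\gamma'\ra^2\Big).
\]
With $\|J\|$ the Hilbert--Schmidt norm, we have
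\[
\sum_i\la Je_i,\gamma'\ra^2=|J\gamma'|^2,\qquad\sum_i|(Je_i)^\perp|^2=\|J\|^2-2|J\gamma'|^2.
\]
The last two terms of \eqref{second} vanish for $Y=\gamma'$, so their sums over the $e_i$ are traces over all of $\Ho$. Comparing with \eqref{R}, we obtain
\begin{align*}
\sum_{i=1}^{d-1}Q(\varphi e_i)&=\int\Big((d-1)\varphi'^2-\big(\mathcal R(\gamma',-\lambda)+\tfrac12|J\gamma'|^2\big)\varphi^2\Big)dt\\
&\le\int\big((d-1)\varphi'^2-\rho_1\varphi^2\big)dt.
\end{align*}
The last integral is negative for some smooth $\varphi$ with compact support in the given interval. Then $Q(\varphi e_i)<0$ for some $i$.
\end{proof}

\subsection{Diameter bound}

\begin{proof}[Proof of Theorem \ref{T:ab}]
Fix $x\in\bM$. Call $y\ne x$ good if there is a smooth function $f$ near $y$ with $f\le d_\Ho(x,\cdot)$ and equality at $y$. Good points are dense. Indeed, in a chart around any $y_0\neq x$, the continuous function $d_\Ho(x,\cdot)+k|\cdot-y_0|^2$ has a local minimum that tends to $y_0$ as $k\to\infty$. So it suffices to bound $d_\Ho(x,y)$ when $y$ is good.

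Write $e^Z$ for the time-one flow of $Z\in\fg$, and put $\chi(Z)=f(e^{-Z}y)$ for small $Z$. If $c$ is any Lipschitz curve from $x$ to $y$, then $t\mapsto e^{-\int_0^t\theta(c')}c(t)$ is horizontal, has length $\ell(c)$, and joins $x$ to $e^{-\Theta(c)}y$. Hence
\begin{equation}\label{touch}
\ell(c)-\chi(\Theta(c))\ge0
\end{equation}
whenever $\Theta(c)$ is small. Equality holds for a unit speed minimizing horizontal curve $\gamma$ from $x$ to $y$. Consequently $\gamma$ is critical for $S_\lambda$ with $\lambda=d\chi(0)$.

Suppose that $\ell(\gamma)>(m+1)\pi\sqrt{(d-1)/\rho_1}$. Lemma \ref{L:index} gives $m+1$ fields with disjoint supports, and by \eqref{second} $Q$ is negative definite on their span. The first variation of $\Theta$ takes values in the $m$-dimensional space $\fg$, so it vanishes on some $Y\ne0$ in this span. For a variation $c_s$ tangent to $Y$ we have $\Theta(c_s)=O(s^2)$, and thus
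\[
\ell(c_s)-\chi(\Theta(c_s))=S_\lambda(c_s)-S_\lambda(\gamma)+O(s^4)=\tfrac12Q(Y)s^2+O(s^3).
\]
This contradicts \eqref{touch}. Compactness follows from completeness.
\end{proof}

\section{A Bonnet--Myers theorem for arbitrary symmetries}\label{S:gen}

In this section we assume \eqref{hyp} and prove the following result.

\begin{theorem}\label{T:gen}
One has
\[
\diam\bM\le\pi\sqrt{\frac d{\rho_1}}+7\sqrt{\frac{m\kappa}{\rho_1\rho_2}}.
\]
\end{theorem}

By Lemma \ref{L:inv}, $\bM$ is compact and we may take $h$ invariant. We normalize $\mu(\bM)=1$. The ratio $\sigma=\kappa/\rho_2$ is unchanged when $g$ or $h$ is multiplied by a constant. In the proofs we may therefore suppose that
\[
\rho_1=\rho_2=1,\qquad\kappa=\sigma.
\]

\subsection{The horizontal and vertical heat semigroups}

For a smooth positive probability density $u$, let
\[
E=\int u\ln u\,d\mu,\qquad I=\int u\,\Gamma(\ln u)\,d\mu,\qquad K=\int u\,\Gamma^Z(\ln u)\,d\mu.
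\]
We also set
\[
w=1+\frac Id,\qquad U=\frac Iw,\qquad\Phi(I)=\frac d2\ln w,
\]
so that $2\Phi'(I)=1/w$ and $dU/dI=1/w^2$.

We evaluate these quantities on $u_{t,s}=e^{tL}e^{sL^Z}u$, for $t,s\ge0$. The operators $L$ and $L^Z$ commute and their sum is elliptic, so they have a common basis of smooth eigenfunctions. Also, $\ker L$ consists of the constants. It follows that the positive function $u_{t,s}$ is smooth in all variables, and tends to $1$ in $C^\infty(\bM)$ as $t\to\infty$, uniformly in $s$. In particular $E,I,K\to0$ as $t\to\infty$.

\begin{lemma}\label{L:der}
We have $\partial_tE=-I$, $\partial_sE=-K$, $\partial_sI=\partial_tK\le0$ and $\partial_sK\le-2K^2/m$. Moreover, for every $\nu>0$,
\begin{equation}\label{odi}
-\frac12(\partial_tI+\nu\,\partial_sI)\ge wI-\frac\sigma\nu I+K.
\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow by integration by parts, and they imply $\partial_sI=\partial_tK$. Write $u$ for $u_{t,s}$ and $f=\ln u$. As for any symmetric diffusion, $\partial_tI=-2\int u\,\Gamma_2(f)\,d\mu$. The function $Z_\alpha u$ solves the same two heat equations as $u$. Differentiating $K=\sum_\alpha\int(Z_\alpha u)^2u^{-1}d\mu$ therefore gives
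\[
\partial_tK=-2\int u\,\Gamma_2^Z(f)\,d\mu,\qquad\partial_sK=-2\int u\sum_{\alpha,\beta}(Z_\beta Z_\alpha f)^2d\mu\le-\frac2m\int u\,(L^Zf)^2d\mu.
\]
Now $\int u\,Lf\,d\mu=-I$ and $\int u\,L^Zf\,d\mu=-K$. Jensen's inequality and \eqref{CD} complete the proof.
\end{proof}

\subsection{An entropy-energy inequality}

The idea is to move in the quadrant $\{t,s\ge0\}$ along a path whose direction depends on the current values of $I$ and $K$.

\begin{proposition}\label{P:three}
For every smooth positive probability density and every $\eta>0$,
\begin{align}
E&\le(1+\sigma)\Phi(I),\label{e1}\\
E&\le\Phi(I)+\frac\eta2U+\frac{\sigma(1+\eta)^2}{2\eta}K,\label{e2}\\
E&\le\Phi(I)+m+\frac m2\ln^+\frac{\sigma K(U+2m)}{m^2}.\label{e3}
\end{align}
\end{proposition}

\begin{proof}
Starting from $(0,0)$, follow the path $ds/dt=\nu:=(1+\sigma)/w$. It exists for all $t$, since $\nu$ is a bounded smooth function of $(t,s)$. Along it, \eqref{odi} gives
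\[
\frac d{dt}\big(E-(1+\sigma)\Phi(I)\big)\ge-I-\nu K+\nu\Big(wI-\frac\sigma\nu I+K\Big)=0.
\]
Letting $t\to\infty$ proves \eqref{e1}.

Next let $\Psi(I,K)$ be the right-hand side of \eqref{e2}, and put
\[
\alpha=2\partial_I\Psi=\frac1w+\frac\eta{w^2}\le\frac{1+\eta}w,\qquad\beta=2\partial_K\Psi=\frac{\sigma(1+\eta)^2}\eta.
\]
Using $\partial_tK=\partial_sI$ and \eqref{odi} with $\nu=\beta/\alpha$, we find
\[
\partial_t(E-\Psi)\ge-I+\alpha wI-\frac{\sigma\alpha^2}\beta I\ge\frac{\eta I}w-\frac{\eta I}{w^2}\ge0.
\]
Letting $t\to\infty$ with $s=0$ proves \eqref{e2}.

Finally, let $U_0$ be the value of $U$ for the given density, and choose
\[
\eta=\frac m{U_0+m},\qquad K_*=\frac{m^2}{\sigma(U_0+2m)}.
\]
Then $\frac\eta2U_0+\frac{\sigma(1+\eta)^2}{2\eta}K_*=m$. If $K\le K_*$, inequality \eqref{e3} follows from \eqref{e2}. Otherwise keep $t=0$ and increase $s$ until $K=K_*$. This happens for a finite $s$, because $\partial_sK\le-2K^2/m$. The same inequality shows that $E-\frac m2\ln K$ does not decrease along the way. Since $I$ and $U$ do not increase, applying \eqref{e2} at the endpoint gives \eqref{e3}.
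\end{proof}

We can now remove the vertical term. We state the result without the normalization of $\rho_1$ and $\rho_2$.

\begin{theorem}[Entropy-energy inequality]\label{T:ee}
Let $\phi(y)=\min\{y/4,\,1+\ln^+y\}$. For every smooth positive probability density,
\[
E\le\frac d2\ln\Big(1+\frac I{d\rho_1}\Big)+m\,\phi\Big(\frac{2\kappa I}{m\rho_1\rho_2}\Big).
\]
\end{theorem}

\begin{proof}
Normalize as above and put $y=2\sigma I/m$. Since $\Phi(I)\le I/2$, inequality \eqref{e1} gives
\begin{equation}\label{small}
E\le\Phi(I)+my/4.
\end{equation}
It remains to show that $E\le\Psi(I):=\Phi(I)+m+m\ln y$ when $y\ge1$. Let
\[
\alpha=2\Psi'(I)=\frac{U+2m}I\ge\frac1w.
\]
If $y=1$, the claim follows from \eqref{small}. If $y\ge1$ and $\alpha K\le4\sigma I$, then $\sigma K(U+2m)/m^2\le y^2$, and the claim follows from \eqref{e3}.

In the remaining case, follow the path $ds/dt=\alpha/2$ for as long as $y>1$ and $\alpha K>4\sigma I$. On this path $\alpha$ is bounded, and \eqref{odi} gives
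\[
\frac d{dt}\big(E-\Psi(I)\big)\ge-I-\frac\alpha2K+\alpha\Big(wI-\frac{2\sigma}\alpha I+K\Big)\ge\frac\alpha2K-2\sigma I\ge0.
\]
Since $I\to0$ as $t\to\infty$, the path reaches one of the two previous cases in finite time. There $E-\Psi(I)\le0$, so the same was true at the start.
\end{proof}

\begin{remark}
By \eqref{pinch} and Mitchell's theorem \cite{Mi}, the Hausdorff dimension of $\bM$ is $d+2m$. By \eqref{trace} it is at most $d(1+\frac\kappa{2\rho_2})$. The bound in Theorem \ref{T:ee} is $\frac{d+2m}2\ln I+O(1)$ as $I\to\infty$, and densities concentrated on small balls show that this coefficient is optimal. The dimension used in \cite{BG1} is the larger number $d(1+\frac{3\kappa}{2\rho_2})$.
\end{remark}

\subsection{Diameter bound}

\begin{proof}[Proof of Theorem \ref{T:gen}]
Let $\Xi(I)=\Phi(I)+m\phi(2\sigma I/m)$, an increasing function. Take a smooth $f$ with $\Gamma(f)\le1$, and put $p(\tau)=\ln\int e^{\tau f}d\mu$. The density $e^{\tau f-p(\tau)}$ has $E=\tau p'-p$ and $I\le\tau^2$. By Theorem \ref{T:ee},
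\[
(p/\tau)'\le\Xi(\tau^2)/\tau^2.
\]
Now $p/\tau$ tends to $\int f\,d\mu$ as $\tau\to0$, and to $\max f$ as $\tau\to\infty$. We integrate, and add the same inequality for $-f$, to get
\[
\max f-\min f\le\int_0^\infty\frac{\Xi(I)}{I^{3/2}}\,dI=\pi\sqrt d+\sqrt{2m\sigma}\int_0^\infty\frac{\phi(y)}{y^{3/2}}\,dy.
\]
The last integral is at most
\[
\int_0^{16}\frac{dy}{4\sqrt y}+\int_{16}^\infty\frac{1+\ln y}{y^{3/2}}\,dy=2+\frac{3+\ln16}2<\frac7{\sqrt2}.
\]
The theorem follows, because $d_\Ho(x,x')$ is the supremum of $|f(x)-f(x')|$ over such $f$ (see \cite[Section 2.3]{BG1}).
\end{proof}

\begin{remark}
By \eqref{trace}, our bound is at most $\pi\sqrt{d/\rho_1}\,(1+\frac7{2\pi}\sigma)$. Since $(1+\frac7{2\pi}\sigma)^2\le(1+\sigma)(1+\frac32\sigma)$, it improves \eqref{BGbound} by a factor of at least $2\sqrt3$. For the Hopf fibration of the unit sphere $\bS^{d+1}$ one has $m=1$, $\rho_1=d+2$, $\sigma=4/d$ and diameter $\pi$. Our bound tends to $\pi$ as $d\to\infty$, so the constant in its first term cannot be lowered.
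\end{remark}

\section{Optimality of the constant $m+1$}\label{S:sharp}

\begin{theorem}\label{T:sharp}
Let $m\ge1$ and $A<m+1$. There is a principal $\mathbb T^m$-bundle $\bM$ over a compact Riemannian manifold, with a Yang--Mills connection, which satisfies \eqref{hyp} and has
\[
\diam\bM>A\,\pi\sqrt{\frac{d-1}{\rho_1}}.
\]
\end{theorem}

The base will contain $m+1$ small regions whose mutual distances almost equal Myers' bound. A loop of bounded length will have to visit the $j$-th region in order to produce appreciable holonomy in the $j$-th circle factor. The construction has four parameters, chosen in this order: $\varepsilon>0$ small, an integer $N$ large, $b>0$ small and $\delta>0$ small. Constants denoted by $C$, or implied by $O(\cdot)$, depend only on $m$ and $\varepsilon$.

\subsection{A hyperbolic polygon}

Let $q=m+2$. In the plane of curvature $-1$, take $q$ equally spaced rays from a point $o$, and the $q$ lines orthogonal to them at distance $R$ from $o$. For large $R$, two such lines whose rays make an angle $\vartheta\le\pi$ are disjoint, and their distance $D$ satisfies $\cosh(D/2)=\cosh R\,\sin(\vartheta/2)$. Hence $D=2R+O(1)$. These lines and the common perpendiculars of consecutive ones bound a convex right-angled $2q$-gon. Its sides on the original lines have lengths tending to $0$ as $R\to\infty$, so it lies in the ball $B(o,R+1)$.

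Take $R$ large and rescale so that $R$ becomes $\frac\pi2-\frac\varepsilon4$. We obtain a compact right-angled polygon $\Omega\subset B(o,\pi/2)$ in a plane of constant curvature $-\Lambda$. We number its sides $S_1,\dots,S_{2q}$ so that the lines through $S_1,\dots,S_q$ are at mutual distances greater than $\pi-\varepsilon$. Let $r_j$ be the distance to the line through $S_j$, and put $\psi=\cos\operatorname{dist}(o,\cdot)$. On $\Omega$ we have $\psi>0$ and
\begin{equation}\label{hess}
0\le\Hess r_j\le\Lambda r_j\,g_\Omega,\qquad\Hess\psi\le-\psi\,g_\Omega.
\end{equation}
The second inequality follows from $\sqrt\Lambda\coth(\sqrt\Lambda\,r)\ge\cot r$.

We need to make $\psi$ even across the sides.

\begin{lemma}\label{L:psi}
For small $b$ there is a smooth function $\psi_b\ge1/C$ on $\Omega$ which extends smoothly by reflection across the sides, and which satisfies
\[
-\frac{\Hess\psi_b}{\psi_b}\ge(1-Cb)\,g_\Omega-\frac Cb\sum_{j:\,r_j\le b}dr_j^2.
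\]
Moreover $|\la\nabla r_j,\nabla\psi_b\ra|\le Cr_j/b$ where $r_j\le2b$.
\end{lemma}

\begin{proof}
Near $S_j$ take coordinates $(r_j,t_j)$, with $t_j$ invariant under the reflection in $S_j$. We may arrange that $t_j=\pm r_i+\text{const}$ near the corner with an adjacent side $S_i$, since the angle there is right. Fix a smooth function $\chi$ with $0\le\chi(r)\le r$, which vanishes near $0$ and equals $r$ for $r\ge1$. Let $\Pi_j:\Omega\to\Omega$ be the map $(r_j,t_j)\mapsto(b\chi(r_j/b),t_j)$, extended by the identity. These maps commute. Put
\[
\psi_b=\psi\circ\Pi_1\circ\dots\circ\Pi_{2q}.
\]
Close to $S_j$ this function depends only on $t_j$, so it extends by reflection. Clearly $\psi_b-\psi=O(b)$, $\nabla\psi_b=O(1)$ and $\Hess\psi_b=O(1/b)$. The last assertion follows, because $\la\nabla r_j,\nabla\psi_b\ra$ vanishes on $S_j$.

Where two of the $r_j$ are at most $b$, the Hessian inequality follows from $\Hess\psi_b=O(1/b)$. Where none is, it is \eqref{hess}. Suppose exactly one is, and write $(r,t)=(r_j,t_j)$. Then $\partial_t(\psi_b-\psi)$ and $\partial_t^2(\psi_b-\psi)$ are $O(b)$. The Christoffel symbol $\Gamma^r_{tt}$ is also $O(b)$, since $S_j$ is a geodesic. So the $tt$, $rt$ and $rr$ components of $\Hess(\psi_b-\psi)$ are respectively $O(b)$, $O(1)$ and $O(1/b)$. This form is therefore at most $C(b\,dt^2+b^{-1}dr^2)$, and we conclude by \eqref{hess}.
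\end{proof}

\subsection{The base manifold}

Write the round metric of $\bS^3$ as $\eta^2+\bar g$. Here $\eta$ is dual to the unit Hopf field $\xi$, and $\bar g$ is pulled back from the two-sphere of curvature $4$. Start with
\[
\Omega\times(\bS^3)^{2q}\times\bS^N,
\]
and over each side $S_j$ collapse the Hopf circles of the $j$-th copy of $\bS^3$. The result is a closed manifold $\bB$ of dimension $d=N+6q+2$. The set $\{r_j=0\}$ is a submanifold of codimension two, with $r_j$ as normal polar radius. Smooth functions on $\Omega$ that extend smoothly by reflection are smooth on $\bB$.

Fix a smooth, concave, non-decreasing function $H:[0,\infty)\to[0,1]$ which equals $\sin$ on $[0,1]$ and is constant on $[2,\infty)$. Put $f(r)=bH(r/b)$ and $f_j=f(r_j)$, and define
\[
g_\bB=g_\Omega+\sum_{j=1}^{2q}\big(f_j^2\,\eta_j^2+b^2\,\bar g_j\big)+\delta^2\psi_b^2\,g_{\bS^N}.
\]
This is a smooth metric on $\bB$. Indeed, near $0$ the function $f$ is odd with $f'(0)=1$, while $g_\Omega$, $\psi_b$ and the $f_i$ with $i\ne j$ are invariant under the reflection in $S_j$ near that side.

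\begin{proposition}\label{P:ric}
If $b$ and then $\delta$ are small enough, then $\Ric_\bB\ge\rho_1:=N-(2q+1)\Lambda-1$.
\end{proposition}

\begin{proof}
By continuity it suffices to work over the interior of $\Omega$. The Laplacian of $\bB$ acts on functions of $\Omega$ by
\[
\Delta_\bB\varphi=\Delta_\Omega\varphi+\Big\la\nabla\ln\Big(\psi_b^N\prod_jf_j\Big),\nabla\varphi\Big\ra.
\]
The formulas for warped products and Berger spheres show that the Ricci tensor is block diagonal. Its blocks are
\begin{align*}
&-\Lambda g_\Omega-\sum_j\frac{\Hess f_j}{f_j}-N\frac{\Hess\psi_b}{\psi_b}&&\text{on }T\Omega,\\
&\big(2f_j^2b^{-4}-\Delta_\bB\ln f_j\big)g_\bB&&\text{on }\mathbb R\xi_j,\\
&\big(4b^{-2}-2f_j^2b^{-4}\big)g_\bB&&\text{on }\ker\eta_j\subset T\bS^3,\\
&\big((N-1)\delta^{-2}\psi_b^{-2}-\Delta_\bB\ln\psi_b\big)g_\bB&&\text{on }T\bS^N.
\end{align*}

By concavity, $0\le rf'/f\le1$ and $-f''/f\ge0$. Also $-f''/f=b^{-2}$ for $r\le b$. By \eqref{hess} and Lemma \ref{L:psi}, the first block is at least
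\[
\big(N(1-Cb)-(2q+1)\Lambda\big)g_\Omega+\Big(\frac1{b^2}-\frac{CN}b\Big)\sum_{j:\,r_j\le b}dr_j^2.
\]
This is at least $\rho_1g_\Omega$ for small $b$.

For the second block we compute
\[
\Delta_\bB\ln f_j=\frac{f''}f(r_j)+\frac{f'}f(r_j)\Big[\Delta_\Omega r_j+\sum_{i\ne j}\frac{f'}f(r_i)\la\nabla r_i,\nabla r_j\ra+N\la\nabla r_j,\nabla\ln\psi_b\ra\Big].
\]
The bracket matters only where $r_j\le2b$. There only adjacent sides contribute to the sum. For these $\la\nabla r_i,\nabla r_j\ra=O(r_ir_j)$, since this function is odd under both reflections. By \eqref{hess} and Lemma \ref{L:psi}, the bracket is thus $O(Nr_j/b)$. Furthermore $2H^2-H''/H\ge1$, because $2\sin^21>1$. So the second block is at least $b^{-2}-CN/b$. The third block is at least $2b^{-2}$. Both exceed $\rho_1$ for small $b$.

Finally, $\Delta_\bB\ln\psi_b$ is a bounded function independent of $\delta$. So the fourth block exceeds $\rho_1$ for small $\delta$.
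\end{proof}

From now on $N$ is so large that $\rho_1>0$.

\subsection{The connection}

\begin{proposition}\label{P:conn}
For each $j\le m$ there is a circle bundle $P_j\to\bB$ with a connection whose curvature $F_j$ is harmonic, and which has the following properties. Over $\{r_j>0\}$ the bundle is trivial, with fiber coordinate $z_j\in\mathbb R/2\pi\mathbb Z$ and connection form $dz_j+a_j\eta_j$. The function $a_j$ is smooth on $\bB$, depends only on the point of $\Omega$, and satisfies $0<a_j\le1$. If $b$ is small enough, then
\begin{equation}\label{decay}
|a_j\eta_j|<\frac1{m+1}\qquad\text{on }\{r_j\ge\varepsilon\}.
\end{equation}
\end{proposition}

\begin{proof}
To define $P_j$, repeat the construction of $\bB$ with an additional circle factor, and over $S_j$ collapse the orbits of $\xi_j-\partial_{z_j}$ in place of those of $\xi_j$. The invariant form $dz_j+\eta_j$ annihilates this field, so it extends smoothly across $\{r_j=0\}$. Let $a^0$ be a smooth function of $r_j$ which equals $1$ near $0$ and vanishes for $r_j\ge b$. Then $dz_j+a^0\eta_j$ is a connection on $P_j$. By Hodge theory there is a unique coexact one-form $\beta$ on $\bB$ such that $dz_j+a^0\eta_j+\beta$ has harmonic curvature.

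The form $d(a^0\eta_j)$ is invariant under the group of isometries $U(2)^{2q}\times SO(N+1)$. It changes sign under complex conjugation of the $j$-th copy of $\bS^3\subset\mathbb C^2$, which is also an isometry. By uniqueness, $\beta$ has the same two properties. The first shows that $\beta=\beta_0+\sum_ic_i\eta_i$, with $\beta_0$ and the $c_i$ defined on $\Omega$. The second then gives $\beta=c_j\eta_j$. The function $c_j=\beta(\xi_j)$ is smooth on $\bB$, and it vanishes on $\{r_j=0\}$ because $\xi_j$ does. Put $a_j=a^0+c_j$. Then $a_j=1$ on $\{r_j=0\}$, and on $\{r_j>0\}$
\begin{equation}\label{Fj}
F_j=da_j\wedge\eta_j+a_j\,d\eta_j,\qquad|F_j|^2=f_j^{-2}|\nabla a_j|^2+4b^{-4}a_j^2.
\end{equation}
Since $F_j$ minimizes the $L^2$ norm in its cohomology class,
\[
\dv_\bB\big(f_j^{-2}\nabla a_j\big)=4b^{-4}a_j
\]
on the connected open set $\{r_j>0\}$. The strong maximum principle gives $0<a_j\le1$.

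On $\{r_j\ge2b\}$ the function $f_j$ is a constant greater than $b/2$. Hence $\Delta_\bB a_j\ge b^{-2}a_j$ there. Let $r_j(p)\ge\varepsilon>4b$, and let $\varrho$ be the distance from $p$ in $\bB$. As $\Ric_\bB\ge0$, Laplacian comparison shows that $\varphi=\cosh(\varrho/(b\sqrt d))$ satisfies $\Delta_\bB\varphi\le b^{-2}\varphi$ weakly. The ball $\{\varrho\le\varepsilon/2\}$ lies in $\{r_j>2b\}$, so the maximum principle gives
\[
a_j(p)\le\frac1{\cosh\big(\varepsilon/(2b\sqrt d)\big)}.
\]
Since $|\eta_j|=1/f_j\le2/b$ at $p$, we obtain \eqref{decay} for small $b$, independently of $\delta$.
\end{proof}

\subsection{Lower bound for the diameter}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $\bM$ be the fiber product of $P_1,\dots,P_m$. Its connection is Yang--Mills. By \eqref{Fj}, the forms $F_j$ are pointwise orthogonal and $|F_j|\ge2b^{-2}\min a_j>0$. So $\Ho$ has step two. By \eqref{Rbundle} and Proposition \ref{P:ric}, hypothesis \eqref{hyp} holds with the above $\rho_1$ and some $\rho_2,\kappa>0$.

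Choose $x\in\bM$ over $S_{m+1}$, and let $y$ be its image under the rotation by $\pi$ in every circle factor. Consider a horizontal curve from $x$ to $y$ of length at most $(m+1)\pi$. It projects to a loop $c$ in $\bB$. If $c$ stayed in $\{r_j\ge\varepsilon\}$ for some $j\le m$, then $z_j$ would change by $-\int_ca_j\eta_j$. By \eqref{decay} this is less than $\pi$ in absolute value, which is impossible.

So $c$ starts and ends in $\{r_{m+1}=0\}$ and meets each of the sets $\{r_j<\varepsilon\}$, $j\le m$. These $m+1$ sets are at mutual distances at least $\pi-3\varepsilon$, since the projection $\bB\to\Omega$ does not increase lengths. Therefore
\[
\diam\bM\ge d_\Ho(x,y)\ge(m+1)(\pi-3\varepsilon).
\]
On the other hand, for fixed $\varepsilon$,
\[
\frac{d-1}{\rho_1}=\frac{N+6q+1}{N-(2q+1)\Lambda-1}\longrightarrow1\qquad\text{as }N\to\infty.
\]
Taking $\varepsilon$ small and then $N$ large proves the theorem.
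\end{proof}

\section{Non-commuting symmetries}\label{S:nonab}

We finally show that Theorem \ref{T:ab} has no analogue for any non-abelian algebra. Together with Theorems \ref{T:ab} and \ref{T:sharp}, this proves \eqref{main}.

\begin{theorem}\label{T:nonab}
Let $G$ be a compact connected non-abelian Lie group. There are a principal $G$-bundle $\bM$ over a compact Riemannian manifold and constants $\rho_1,\kappa,c>0$ with the following property. For every small $\delta>0$, some connection on $\bM$ satisfies \eqref{hyp} with $\rho_2=c\delta^2$ and has $\diam\bM\ge c/\delta$.
\end{theorem}

\begin{proof}
We perturb a reducible connection along a solution of the linearized Yang--Mills equation.

\medskip\noindent\emph{Step 1: the reducible connection.} Let $\mathbb T\subset G$ be a maximal torus, with Lie algebra $\mathfrak t$ of dimension $r$. Write $\fg=\mathfrak t\oplus\bigoplus_{\alpha>0}\fg_\alpha$. We regard each root plane $\fg_\alpha$ as a complex line on which $H\in\mathfrak t$ acts as $i\alpha(H)$.

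Choose $H_0,\dots,H_r\in\mathfrak t$ with $\exp(2\pi H_l)=1$, such that $H_1,\dots,H_r$ is a basis. Let $\Sigma_0,\dots,\Sigma_r$ be unit two-spheres with area forms $\omega_l$. Their Hopf bundles induce a $\mathbb T$-bundle $P$ over $\Sigma_0\times\dots\times\Sigma_r$. It has a connection $A_0$, with covariant derivative $D$, whose curvature is the parallel form
\[
F_0=-\frac12\sum_{l=0}^rH_l\,\omega_l.
\]
The line bundle associated with $\fg_\alpha$ is the tensor product of a bundle $\mathcal L_\alpha$ of degree $\alpha(H_0)$ on $\Sigma_0$ and a homogeneous bundle $\mathcal L'_\alpha$ on $\Sigma_1\times\dots\times\Sigma_r$. Fix an eigenvalue $\nu_\alpha$ of $D^*D$ on $\mathcal L'_\alpha$. Since $\nu_\alpha$ does not depend on $H_0$, we can choose $H_0$ so that
\[
\alpha(H_0)\ge2,\qquad\mu_\alpha:=\tfrac12\alpha(H_0)-\nu_\alpha>0\qquad\text{for all }\alpha>0.
\]

\medskip\noindent\emph{Step 2: the perturbation.} The $\nu_\alpha$-eigensections $\tau$ of $\mathcal L'_\alpha$ have no common zero, by homogeneity. Neither do the holomorphic $\mathcal L_\alpha$-valued $(1,0)$-forms $\zeta$ on $\Sigma_0$, since they are the sections of a bundle of degree $\alpha(H_0)-2\ge0$. We can thus choose finitely many triples $(\alpha_k,\tau_k,\zeta_k)$ such that, at each point and for each $\alpha>0$, some product $\tau_k\zeta_k$ with $\alpha_k=\alpha$ is non-zero.

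For each $k$, let $\Sigma'_k\subset\mathbb R^3$ be a round sphere about the origin with first eigenvalue $\mu_{\alpha_k}$. The function $s_k=x_1+ix_2$ on $\Sigma'_k$ is a first eigenfunction, and $ds_k$ vanishes nowhere. Let $\bB$ be the product of all the spheres $\Sigma_l$ and $\Sigma'_k$. It has $\Ric_\bB\ge2\rho_1$ for some $\rho_1>0$. Pull $P$ back to $\bB$ and set
\[
\bM=P\times_{\mathbb T}G,\qquad A_\delta=A_0+\delta W,\qquad W=\sum_kW_k,\qquad W_k=s_k\tau_k\zeta_k.
\]
The curvature of $A_\delta$ is
\[
F_\delta(X,Y)=F_0(X,Y)+\delta\,d^DW(X,Y)+\delta^2[W(X),W(Y)].
\]
It is uniformly bounded, which gives $\kappa$.

\medskip\noindent\emph{Step 3: the divergence.} We claim that $\dv F_\delta=O(\delta^2)$, the divergence being taken with respect to $A_\delta$. It vanishes for $\delta=0$. Its derivative at $\delta=0$ is the sum over $k$ of
\begin{equation}\label{lin}
\dv(d^DW_k)+\sum_l[W_k(e_l),F_0(e_l,\cdot)].
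\end{equation}
Write $\alpha=\alpha_k$. The form $\zeta_k$ is closed and coclosed on $\Sigma_0$, and $s_k\tau_k$ is defined on the other factors. Hence $d^DW_k=D(s_k\tau_k)\wedge\zeta_k$, and
\[
\dv(d^DW_k)=-(\mu_\alpha+\nu_\alpha)W_k=-\tfrac12\alpha(H_0)W_k.
\]
The second term of \eqref{lin} vanishes on vectors orthogonal to $\Sigma_0$. Let $j$ be the complex structure of $\Sigma_0$, so that $\omega_0(X,Y)=\la jX,Y\ra$ and $W_k(jX)=iW_k(X)$. On $X\in T\Sigma_0$ that term equals
\[
\tfrac i2\alpha(H_0)\sum_l\omega_0(e_l,X)W_k(e_l)=\tfrac i2\alpha(H_0)W_k(-jX)=\tfrac12\alpha(H_0)W_k(X).
\]
So \eqref{lin} is zero, as claimed.

\medskip\noindent\emph{Step 4: the curvature bound.} On an oriented orthonormal basis of $T\Sigma_l$, $l\ge1$, the form $F_\delta$ takes the value $-\frac12H_l$. These values span $\mathfrak t$. For $Y\in T\Sigma'_k$ and $X\in T\Sigma_0$ we have
\[
F_\delta(Y,X)=\delta\,ds_k(Y)\,\tau_k\,\zeta_k(X).
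\]
By Step 2, these values span $\bigoplus_\alpha\fg_\alpha$ at every point. By compactness there is thus $c>0$ such that $\frac14\sum_{l,n}\lambda(F_\delta(e_l,e_n))^2\ge2c\delta^2|\lambda|^2$ for $0<\delta\le1$. In particular $\Ho$ has step two. From \eqref{Rbundle} and Step 3 we get, for small $\delta$,
\[
\mathcal R(v,\lambda)\ge2\rho_1|v|^2-C\delta^2|v||\lambda|+2c\delta^2|\lambda|^2\ge\rho_1|v|^2+c\delta^2|\lambda|^2.
\]

\medskip\noindent\emph{Step 5: the diameter.} The smooth surjection $\bM\to\mathbb T\backslash G$, $[p,a]\mapsto\mathbb Ta$, is constant along $A_0$-horizontal curves. The horizontal lifts of a unit vector for $A_\delta$ and for $A_0$ differ by $O(\delta)$. So this map is $C\delta$-Lipschitz from the distance $d_\Ho$ of $A_\delta$ to a fixed Riemannian distance on $\mathbb T\backslash G$. As $G$ is not abelian, $\mathbb T\backslash G$ is not a point. After decreasing $c$, we obtain $\diam\bM\ge c/\delta$.
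\end{proof}

\begin{remark}
Take $G=SU(2)$ and form the product of $k$ copies of the above example. The constants in \eqref{hyp} do not change, the corank is $m=3k$, and the diameter is multiplied by $\sqrt k$. Hence $\diam\bM\ge c'\sqrt{m\kappa/(\rho_1\rho_2)}$ for all $k$ and all small $\delta$, with an absolute constant $c'>0$. So the second term in Theorem \ref{T:gen} has the optimal order in $m$ and in $\kappa/\rho_2$ simultaneously.
\end{remark}

\end{document}
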